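\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Li}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cp}[1]{\C P^{#1}}
\newcommand{\Xb}{X^\bullet}
\newcommand{\obs}{\varPsi_X}
\newcommand{\mul}{\mu_\Li}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\itr}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{Monodromy of rational curves on toric surfaces\\ with arbitrary polarisation}
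\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Li$ be an ample line bundle on a complete toric surface $X$. Lang showed that, when $\Li$ is positive enough, the monodromy of the nodal rational curves in $|\Li|$ realises every permutation of the nodes that is compatible with a topological obstruction map. We prove this under the sole assumption $-K_X\cdot\Li\neq 4$, which cannot be removed. We also determine, without any assumption, all the pairs $(X,\Li)$ whose monodromy is the full symmetric group. In particular, we prove Lang's conjecture on smooth toric surfaces.
\end{abstract}

\section{Introduction}

Let $X$ be a complete complex toric surface and let $\Li$ be an ample line bundle on $X$, given by a lattice polygon $\Delta$. The irreducible nodal rational curves of $|\Li|$ that avoid the singular points of $X$ form an irreducible variety $V_\Li$. Following the nodes of a general curve $C\in V_\Li$ along loops, we obtain the monodromy map
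\[ \mul:\pi_1(V_\Li,C)\rightarrow \Aut\big(\{\text{nodes of } C\}\big). \]

The surjectivity of $\mul$ for $X=\cp{2}$ is one of the steps in Harris' solution of the Severi problem \cite{Ha}. Tyomkin proved a variant for Hirzebruch surfaces \cite{Ty07}, and later found that $\mul$ need not be transitive \cite{Ty14}. The general question was taken up by Lang \cite{La}. He attached to each node the homology class of a loop in $C$ that switches branches at this node. The result is a map $\obs$ on the set of nodes (see Section \ref{sec:setting}), and $\im(\mul)$ lies in the group $\Aut(\obs)$ of permutations preserving every fiber of $\obs$. The main theorem of \cite{La} asserts that the two groups coincide if every edge of $\Delta$ has integer length at least some constant $\ell(X)$. The constant given there is $5\max_j|v_j|^2$, where the $v_j$ are the primitive vectors along the edges. This theorem was applied to Severi varieties in \cite{CHT22,LT}, and we are not aware of any later weakening of its hypothesis.

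Our first result removes the dependence on $X$. It only involves the integer
\[ k:=-K_X\cdot\Li, \]
which is the number of lattice points on $\partial\Delta$.

\begin{Theorem}\label{thm:main}
For any pair $(X,\Li)$ with $k\neq4$, we have $\im(\mul)=\Aut(\obs)$.
\end{Theorem}

Thus the constant $\ell(X)=2$ works for every surface. Moreover, each surface carries at most one polarisation with $k=4$. This value has to be excluded because of the polygons that Lang calls kites: their nodes split into two blocks that $\obs$ does not always detect, see \cite[\S 8]{La} and \cite[\S 4.2]{LT}. Our second result shows that kites are the only further obstruction to surjectivity. Call $\Delta$ an \emph{odd kite} if, up to an affine automorphism of the lattice,
\[ \Delta=\conv\big\{(-1,0),\,(1,0),\,(0,r),\,(0,-s)\big\} \]
for coprime integers $r,s\geqslant1$ such that $r+s$ is odd and at least $5$.

\begin{Theorem}\label{thm:surj}
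For any pair $(X,\Li)$, the map $\mul$ is surjective if and only if $\obs$ is constant and $\Delta$ is not an odd kite. For an odd kite, the curve $C$ has $g=r+s-1$ nodes and $\im(\mul)$ is the wreath product $S_{g/2}\wr S_2$.
\end{Theorem}

If $X$ has a smooth torus fixed point, then $\obs$ is constant. On the other hand, the four fixed points of the surface of an odd kite are singular. We deduce a strong form of \cite[Conjecture 2]{La}.

\begin{Corollary}
If $X$ is smooth, or merely smooth at one of its torus fixed points, then $\mul$ is surjective for every ample line bundle $\Li$.
\end{Corollary}

The two theorems compute $\im(\mul)$ unless $k=4$ and $\obs$ is not constant. In that case we show that the orbits are still the fibers of $\obs$, but we do not determine the group. It can be much smaller than $\Aut(\obs)$, see Remark \ref{rem:left}.

Let us outline the proofs, which use neither the main theorem nor the patchworking of \cite{La}. In Section \ref{sec:nodes}, we observe that the curves with a marked node are parametrised by open subsets of translated algebraic tori, lying over the moduli space $\M_{0,k}$. In Section \ref{sec:transp}, we show that a hypersurface of $\M_{0,k}$ contributes at most a transposition to the monodromy when $k\geqslant5$. In Section \ref{sec:twists}, we show that our parameter spaces surject onto $\M_{0,k}$ at the level of fundamental groups. This replaces the double transitivity in Harris' method \cite{H79} and yields Theorem \ref{thm:main}. When $k=4$, both steps can fail. The monodromy is then governed by an explicit rational function of one variable, which we study by arithmetic means in Section \ref{sec:four}.

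\section{Setting}\label{sec:setting}

Let $M\simeq\Z^2$ be the character lattice of the torus $\Xb\subset X$. We list the points of $\partial\Delta\cap M$ counter-clockwise as $b_1,\dots,b_k$, with indices modulo $k$, and we translate $\Delta$ so that $b_k=0$ is a vertex. The vectors $e_i:=b_i-b_{i-1}$ are primitive and add up to $0$. They generate a sublattice $M_\Delta\subset M$ of finite index. We set $g:=|\itr(\Delta)\cap M|$.

A rotation by a right angle identifies $M$ with $H_1(\Xb,\Z)$ and sends the $e_i$ to the inner normals of $\Delta$. Accordingly, we write $\Xb=M\otimes\C^\ast$ and $t^e:=e\otimes t$. For $z\in\Xb$ and pairwise distinct points $a_1,\dots,a_k\in\cp{1}$, the formula
\begin{equation}\label{eq:param}
\phi_{z,a}(t):=z\cdot\prod_{i=1}^k(t-a_i)^{e_i},
\end{equation}
where a factor with $a_i=\infty$ is omitted, defines a morphism $\cp{1}\to X$. It avoids the torus fixed points and crosses the toric divisors transversally at the points $a_i$.

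We use the following standard facts, see \cite[Proposition 4.1]{Ty07}, \cite[\S 2]{La} and \cite[\S 2.2]{LT}. The variety $V_\Li$ is smooth and irreducible, and its general member is parametrised by \eqref{eq:param}. There is a dense Zariski open subset $\U\subset\M_{0,k}$ such that, for $a\in\U$, the map $\phi_{z,a}$ is birational onto a curve of $V_\Li$ with $g$ nodes, all in $\Xb$.

A node is a pair $\{s,t\}\subset\cp{1}$ with $\phi_{z,a}(s)=\phi_{z,a}(t)$, and this condition does not depend on $z$. The nodes therefore form a covering of $\U$ of degree $g$. We denote its monodromy group by $G$. Then
\begin{equation}\label{eq:G}
G\subset\im(\mul).
\end{equation}
Equality holds if all the edges of $\Delta$ have integer length $1$. Indeed, the curve then determines the labelling of the $a_i$, so that $\Xb\times\U\to V_\Li$ is birational.

A path from $s$ to $t$ in $\cp{1}\setminus\{a_1,\dots,a_k\}$ is mapped to a loop in $\Xb$. Its class in $M$ is well defined up to sign and modulo $M_\Delta$. This is the \emph{obstruction map}
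\[ \obs:\{\text{nodes of }C\}\rightarrow (M/M_\Delta)\big/\pm\id. \]
The next statement gathers \cite[Proposition 3.4, Lemma 4.1, Proposition 4.2]{La} and the proof of the last of these. It is obtained there from simple Harnack curves.

\begin{Proposition}[Lang]\label{prop:lang}
We have $\im(\mul)\subset\Aut(\obs)$. There is a bijection between the nodes of $C$ and $\itr(\Delta)\cap M$ under which $\obs$ becomes the projection to $(M/M_\Delta)/\pm\id$.
\end{Proposition}

\section{Curves with a marked node}\label{sec:nodes}

Let $Y$ be the space of triples $(a,s,t)$, up to automorphisms of $\cp{1}$, where $s,t,a_1,\dots,a_k$ are pairwise distinct and $\phi_{z,a}(s)=\phi_{z,a}(t)$. Send $s$ to $0$ and $t$ to $\infty$, and call $x_i$ the new position of $a_i$. Since $\sum e_i=0$, we get
\[ Y=\Big\{x\in(\C^\ast)^k \;\Big|\; \prod_i x_i^{e_i}=1,\ \ x_i\neq x_j \text{ for } i\neq j\Big\}\Big/\C^\ast. \]
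The projection $Y\to\M_{0,k}$ sends $x$ to the configuration $(x_1,\dots,x_k)$. The exchange of $s$ and $t$ is the involution $x\mapsto x^{-1}$.

Write $x_i=\exp(2\pi\ii\,\xi_i)$, where $\ii=\sqrt{-1}$. The equation of $Y$ says that $\sum\xi_ie_i\in M$. The class $\chi\in M/M_\Delta$ of this vector depends only on $x$, and we denote by $Y_\chi\subset Y$ the set of points of class $\chi$. The involution maps $Y_\chi$ to $Y_{-\chi}$. Integrating $d\log\phi_{z,x}=\sum e_i\,dt/(t-x_i)$ from $\infty$ to $0$, we see that $\obs$ takes the value $\pm\chi$ on the nodes parametrised by $Y_\chi$.

\begin{Lemma}\label{lem:orbits}
Each non-empty $Y_\chi$ is smooth and irreducible. For any pair $(X,\Li)$, the orbits of $G$ are the fibers of $\obs$.
\end{Lemma}

\begin{proof}
Pick $\nu\in M$ in the class $\chi$. Adding integers to the $\xi_i$, we can write any point of $Y_\chi$ with $\sum\xi_ie_i=\nu$. The exponential of this affine space is a translated subtorus of $(\C^\ast)^k/\C^\ast$, and $Y_\chi$ is Zariski open in it.

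Two nodes of $C$ with the same image under $\obs$ lie in the same $Y_\chi$ once their branches are suitably ordered. They can be joined by a path in the part $Y_\chi|_\U$ lying over $\U$, since this part is irreducible. Conversely, $G$ preserves the fibers of $\obs$ by Proposition \ref{prop:lang}.
\end{proof}

\section{Transpositions}\label{sec:transp}

Let $G_0\subset G$ be the image of the kernel of $\pi_1(\U)\to\pi_1(\M_{0,k})$. The goal of this section is the following.

\begin{Proposition}\label{prop:transp}
If $k\geqslant5$, the group $G_0$ is generated by transpositions.
\end{Proposition}

The proof is a dimension count with the normal sheaf. Such arguments are classical for plane curves \cite{DH,CH}; see also \cite{KLSW} for del Pezzo surfaces.

\begin{proof}
The kernel is generated by meridians of the irreducible hypersurfaces $D\subset\M_{0,k}\setminus\U$. Let $\phi$ be the map \eqref{eq:param} at a general point of $D$, and let $\phi_\varepsilon$ be a deformation of $\phi$ transversal to $D$. As $\varepsilon\to0$, each node of $\phi_\varepsilon$ tends to a pair $\{s_0,t_0\}$ with $\phi(s_0)=\phi(t_0)$. The meridian can only permute nodes having the same limit.

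If $s_0\neq t_0$ and $\phi'(s_0)\wedge\phi'(t_0)\neq0$, then at most one node tends to $\{s_0,t_0\}$, by the implicit function theorem. If $s_0=t_0$, then $\phi'(s_0)=0$, and in local coordinates
\begin{equation}\label{eq:cusp}
\phi(t)=p+At^2+Bt^3+\cdots.
\end{equation}
As a function of $(s+t,st)$, the quotient $(\phi(s)-\phi(t))/(s-t)$ has linear part $A(s+t)-Bst$. So again at most one node tends to $\{s_0,s_0\}$ when $A\wedge B\neq0$. We call the limit pairs of these two types \emph{simple}. It suffices to show that at most one limit pair is not simple, and that at most two nodes tend to it.

\medskip
\noindent\emph{Case 1: $\phi$ is birational onto its image.} The maps $\phi_{z,a}$ with $a\in D$ form a family $S$ of dimension $k-2$. A tangent vector $\dot\phi$ to $S$ at $\phi$ defines a section $\sigma:=\dot\phi\wedge d\phi$ of
\[ \mathcal N:=K_{\cp{1}}\otimes\phi^\ast K_X^{-1}\simeq\mathcal O(k-2). \]
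The map $\dot\phi\mapsto\sigma$ is injective. Otherwise, as $\phi$ is general, we could integrate a vector field in its kernel and obtain a non-constant family in $S$ of birational maps with the same image, which is absurd. So the sections $\sigma$ form a hyperplane $W\subset H^0(\mathcal N)$. Since $k-2\geqslant3$, the restriction $H^0(\mathcal N)\to H^0(\mathcal N|_E)$ is onto for any effective divisor $E$ of degree at most $4$. Hence
\begin{equation}\label{eq:codim}
W|_E \text{ has codimension at most $1$ in } H^0(\mathcal N|_E) \text{ whenever } \deg E\leqslant4.
\end{equation}
As $\phi$ is general, its critical points and its multiple points persist along $S$, with their orders of contact. Moreover, $\sigma$ is unaffected by a change of coordinate on the source that depends on the point of $S$.

Suppose that $\phi'(s_0)=0$. We may assume that \eqref{eq:cusp} holds along $S$, and then
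\[ \sigma=2(\dot p\wedge A)\,t+3(\dot p\wedge B)\,t^2+O(t^3). \]
If $A\wedge B=0$, the space $W|_{3s_0}$ has dimension at most $1$, which contradicts \eqref{eq:codim}. If some $t_0\neq s_0$ has the same image as $s_0$, then $\sigma(t_0)=\dot p\wedge\phi'(t_0)$. The restriction of $\sigma$ to $3s_0+t_0$ then depends only on $\dot p\in\C^2$, which again contradicts \eqref{eq:codim}.

A non-simple pair $\{s_0,t_0\}$ therefore consists of two smooth tangent branches. Write them as graphs $w=h_1(v)$ and $w=h_2(v)$. Along $S$, the difference $h_1-h_2$ has a zero of constant finite order $r\geqslant2$, so $\dot h_1-\dot h_2$ vanishes there to order at least $r-1$. On the two branches, $\sigma$ is given by $\dot h_1$ and $\dot h_2$. Applying \eqref{eq:codim} to $2s_0+2t_0$ gives $r=2$, so that at most two nodes tend to $\{s_0,t_0\}$. Furthermore, $W$ satisfies a relation $\sigma(s_0)=c\,\sigma(t_0)$ with $c\neq0$. A second non-simple pair would give an independent relation. The two relations involve at most four points, so this is excluded by \eqref{eq:codim}.

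\medskip
\noindent\emph{Case 2: $\phi=\phi_1\circ\rho$ with $\phi_1$ birational and $\rho:\cp{1}\to\cp{1}$ of degree $r\geqslant2$.} Since $\phi$ is transversal to the toric divisors, so is $\phi_1$, and $\rho$ is unramified over the $k_1=k/r\geqslant3$ points where $\phi_1$ meets them. Counting parameters, we find
\[ k-4=\dim D\leqslant(k_1-3)+(2r-2), \qquad\text{that is}\qquad (k_1-2)(r-1)\leqslant1. \]
Thus $k_1=3$, $r=2$, and the branch points of $\rho$ are general. The polygon $\Delta$ is twice a triangle that is unimodular with respect to $M_\Delta$. It has no interior point in $M_\Delta$, so $\obs$ does not take the value $0$. The map $\phi_1$ is unique up to translation, and hence its image is nodal.

We claim that $\rho(s_0)\neq\rho(t_0)$ for every limit pair. Let $X'\to X$ be the toric covering defined by the sublattice $M_\Delta\subset H_1(\Xb,\Z)$. It is \'etale away from the fixed points. The family $\phi_\varepsilon$ lifts to $X'$, and the lift of $\phi$ factors through $\rho$. If we had $\rho(s_0)=\rho(t_0)$, the two branches of the nearby node would have the same image in $X'$. The value of $\obs$ at this node would then be $0$, which proves the claim.

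So $\rho(s_0)$ and $\rho(t_0)$ are the branches of a node of $\phi_1$, over which $\rho$ is unramified. All limit pairs are simple in this case.
\end{proof}

\section{Twists along chords}\label{sec:twists}

In this section we prove Theorem \ref{thm:main}. The missing ingredient is the following.

\begin{Proposition}\label{prop:pi1}
Assume that $k\geqslant5$, and let $\chi$ be the class of a point $\nu\in\itr(\Delta)\cap M$. Then the map $\pi_1(Y_\chi)\to\pi_1(\M_{0,k})$ is surjective.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $k=3$, then $\M_{0,3}$ is a point and $G$ is trivial. By Lemma \ref{lem:orbits}, the group $\Aut(\obs)$ is trivial too, and we conclude by Proposition \ref{prop:lang}.

Let $k\geqslant5$. Join two nodes in the same fiber of $\obs$ by a path in some $Y_\chi|_\U$. By Proposition \ref{prop:lang}, we may assume that $\chi$ is the class of an interior lattice point, after replacing $\chi$ with $-\chi$ if necessary. The map $\pi_1(Y_\chi|_\U)\to\pi_1(Y_\chi)$ is onto because $Y_\chi$ is smooth and irreducible. By Proposition \ref{prop:pi1}, we can therefore compose our path with a loop in $Y_\chi|_\U$ so that its projection becomes contractible in $\M_{0,k}$. This shows that the orbits of $G_0$ are the fibers of $\obs$.

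A group generated by transpositions is the product of the symmetric groups of its orbits. Hence $G_0=\Aut(\obs)$ by Proposition \ref{prop:transp}. The theorem follows from \eqref{eq:G} and Proposition \ref{prop:lang}.
\end{proof}

To prove Proposition \ref{prop:pi1}, we need base points and generators. The configurations of $k$ points lying on a circle in the cyclic order $1,\dots,k$ form a contractible subset $\M^+\subset\M_{0,k}$, which we use as a base point. It corresponds to the rational simple Harnack curves of \cite{KO} and \cite[\S 3]{La}.

For $\xi\in\R^k$, set $\theta_i:=\xi_i-\xi_{i+1}$ for $i<k$ and $\theta_k:=\xi_k-\xi_1+1$. Summation by parts gives
\[ \sum_i\theta_i=1,\qquad \sum_i\xi_ie_i=\sum_i\theta_ib_i. \]
Since $\nu$ is interior to $\Delta$, the convex set
\[ \Pi:=\Big\{\xi\in\R^k\;\Big|\;\theta_1,\dots,\theta_k>0,\ \ \sum_i\theta_ib_i=\nu\Big\} \]
is not empty. For $\xi\in\Pi$, the points $x_i$ are cyclically ordered on the unit circle, and $2\pi\theta_i$ is the angle between $x_i$ and $x_{i+1}$. So $\Pi$ maps to $Y_\chi$, above $\M^+$. Let $\Gamma\subset\pi_1(\M_{0,k},\M^+)$ be the subgroup given by the loops of $Y_\chi$ based in the image of $\Pi$.

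Let $I=\{i+1,\dots,j\}$ be a cyclic interval with $2\leqslant|I|\leqslant k-2$, and let $J=\{j+1,\dots,i\}$ be its complement. The \emph{twist} $\tau_I\in\pi_1(\M_{0,k},\M^+)$ gives a full turn to a round disc that contains the points labelled by $I$ and no other. We have $\tau_I=\tau_J$. The \emph{chord} of $I$ is the segment $[b_i,b_j]\subset\Delta$.

Any pure braid group is generated by the full twists on sets of consecutive strands. Indeed, the full twist on the strands $l,\dots,l'$ is a product of the standard generators $A_{rs}$, $l\leqslant r<s\leqslant l'$, each occurring once, and we recover $A_{ll'}$ by induction on $l'-l$. In particular, the $\tau_I$ generate $\pi_1(\M_{0,k},\M^+)$.

\begin{proof}[Proof of Proposition \ref{prop:pi1}]
We show that $\tau_I\in\Gamma$ for all $I$. Fix a point $\xi^1\in\Pi$.

\medskip
\noindent\emph{Step 1: the chord of $I$ does not contain $\nu$.} Exchanging $I$ and $J$ if necessary, we may assume that $\nu$ is interior to $\conv(b_i,\dots,b_j)$. There is then a point $\xi^0$ in the closure of $\Pi$ at which $\theta_i,\dots,\theta_j$ are positive and the other $\theta_l$ vanish. At $\xi^0$, the points $x_l$ with $l\in J$ coincide, and there is no other coincidence. For small $\varepsilon>0$, the formula
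\begin{equation}\label{eq:loop}
\xi^0+\varepsilon e^{\ii\vartheta}(\xi^1-\xi^0),\qquad 0\leqslant\vartheta\leqslant2\pi,
\end{equation}
defines a loop in $Y_\chi$ starting in $\Pi$. The points labelled by $J$ make one turn around their limit position, and the other points hardly move. This loop projects to $\tau_J$.

\medskip
\noindent\emph{Step 2: reduction to a winding number.} From now on, the chord of $I$ contains $\nu$. Take $\xi^0$ in the closure of $\Pi$ such that only $\theta_i$ and $\theta_j$ are non-zero. We normalise the corresponding point $x^0$ so that $x^0_l=1$ for $l\in J$ and $x^0_l=\omega\neq1$ for $l\in I$.

Say that a loop $x(\cdot)$ in $Y_\chi$ starting in $\Pi$ is \emph{separated} if a fixed disc centred at $1$ contains at all times the points labelled by $J$ and none of the others. Such a loop is a product of two pure braids, one in the disc and one in its complement. Its projection is thus a word in $\tau_I$ and in the twists $\tau_{I'}$, where $I'$ is a proper subinterval of $I$ or of $J$. The chord of such an $I'$ meets $[b_i,b_j]$ at most at an endpoint, so $\tau_{I'}\in\Gamma$ by Step 1. Since $\tau_I$ commutes with all these twists, we obtain $\tau_I^r\in\Gamma$, where $r$ is the total exponent of $\tau_I$ in the word.

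Up to sign, $r$ is the winding number around $0$ of the cross-ratio
\[ \lambda:=\frac{(x_{i+1}-x_j)(x_{j+1}-x_i)}{(x_{i+1}-x_{j+1})(x_j-x_i)}. \]
Indeed, $\lambda$ winds once along $\tau_I$. It does not wind along $\tau_{I'}$, because $I'$ contains at most one of the four indices. The loop \eqref{eq:loop} is now separated, with winding number $2$. It remains to find a separated loop with odd winding number.

\medskip
\noindent\emph{Step 3: an odd winding number.} Let $\Lambda:=\{\eta\in\C^k\mid\sum\eta_le_l=0\}$. For $\eta\in\Lambda$ small, the point $\xi^0+\eta$ defines an element of $Y_\chi$ unless $\eta_l=\eta_{l'}$ for two indices that are both in $I$ or both in $J$. Each of these equations defines a hyperplane of $\Lambda$, since $\xi^1-\xi^0$ does not satisfy it. If the hyperplanes $\eta_{i+1}=\eta_j$ and $\eta_{j+1}=\eta_i$ are distinct, a meridian of the first one, taken in a small ball of $\Lambda$, is a separated loop with winding number $1$.

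Suppose that the two hyperplanes coincide. There are then a linear form $m$ on $M\otimes\C$ and a constant $c$ such that
\[ \sum_l m(e_l)\,\eta_l=(\eta_{i+1}-\eta_j)-c\,(\eta_{j+1}-\eta_i)\qquad\text{for all }\eta\in\C^k. \]
The form $m$ is non-zero and vanishes on $b_j-b_i=\sum_{l\in I}e_l$. As $k\geqslant5$, there is an index $l_0\notin\{i,i+1,j,j+1\}$, and $m(e_{l_0})=0$. By symmetry, we may assume that $l_0\in I$. Since $e_{l_0}$ is primitive, we have $b_j-b_i=L\,e_{l_0}$ with $L\in\Z$. Moreover $|L|\geqslant2$, because the chord contains $\nu$.

Put $d_l:=0$ for $l\in J$, $d_l:=1$ for $l\in I\setminus\{l_0\}$, and $d_{l_0}:=1-L\neq0$. Then $\sum d_le_l=0$, so the substitution
\[ x_l(w):=w^{d_l}x_l,\qquad w\in\C^\ast, \]
preserves the equation of $Y$ and the class $\chi$. Let $w$ run through a loop based at $1$ that winds once around $0$ and avoids the finitely many solutions of $w^{d_l}\omega=1$, $l\in I$. Take $x$ in the image of $\Pi$ and very close to $x^0$. Perturb the loop slightly so as to avoid the finitely many values of $w$ at which two of the $x_l(w)$ collide. Then $x(w)$ is a separated loop.

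In the numerator of $\lambda$, the first factor winds once and the second is constant. The two factors of the denominator stay close to $w\omega-1$, so they have the same winding number. The winding number of $\lambda$ is therefore odd.
\end{proof}

\begin{Remark}
We have proved that $G=\Aut(\obs)$ when $k\neq4$. In other words, every element of $\Aut(\obs)$ is realised by a loop that brings each point of $C\setminus\Xb$ back to itself.
\end{Remark}

\section{Polygons with four boundary points}\label{sec:four}

In this section we prove Theorem \ref{thm:surj}. We first reduce it to a statement on rational functions.

\begin{Lemma}\label{lem:reduction}
If $k=4$, $g\geqslant3$ and $\obs$ is constant, then $M=M_\Delta$ and $\Delta$ is a quadrilateral.
\end{Lemma}

\begin{proof}
Let $g_0:=|\itr(\Delta)\cap M_\Delta|$. If $g_0=0$, then $\Delta$ is the union of two triangles that are unimodular for $M_\Delta$. An orbit of the group of maps $\nu\mapsto\pm\nu+b$, $b\in M_\Delta$, meets such a triangle in a single interior point, or in at most two points of one edge, or in the vertices. So an orbit has at most two points in $\itr(\Delta)$. By Proposition \ref{prop:lang}, this contradicts our assumptions.

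Hence $g_0>0$, and $g_0=g$ because $\obs$ is constant. Pick's formula gives $g+1=[M:M_\Delta]\,(g_0+1)$, so $M=M_\Delta$. Finally, a triangle with $k=4$ has $g_0=0$.
\end{proof}

Assume that $k=4$, $g\geqslant 3$, $M=M_\Delta$ and that $\Delta$ is a quadrilateral. The vertices satisfy a unique relation
\begin{equation}\label{eq:relation}
\beta_1b_1+\beta_3b_3=\beta_2b_2+\beta_4b_4,\qquad \beta_1+\beta_3=\beta_2+\beta_4,
\end{equation}
with positive integers $\beta_i$ having no common factor. As the $b_i$ generate $M$, this relation determines $\Delta$ up to isomorphism. Consecutive $\beta_i$ are coprime: for instance, a prime dividing $\beta_1$ and $\beta_2$ would divide the primitive vector $b_4-b_3$. After relabelling the vertices, and reflecting $\Delta$ if necessary, we can write
\[ (\beta_1,\beta_2,\beta_3,\beta_4)=(\alpha,\ \alpha+A,\ \alpha+A+B,\ \alpha+B),\qquad \alpha\geqslant1,\quad 0\leqslant A\leqslant B. \]
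It follows that
\begin{equation}\label{eq:coprime}
\alpha(\alpha+A+B),\quad(\alpha+A)(\alpha+B),\quad AB\qquad\text{are pairwise coprime.}
\end{equation}
In particular $A\equiv B \pmod 2$. Also $A\geqslant1$, since otherwise $\Delta$ would be the unit square.

By \eqref{eq:relation}, the space $Y$ is an open subset of $\C^\ast$, embedded by $u\mapsto(u^{\alpha+B},u^B,u^{\alpha+A+B},1)$. The involution is $u\mapsto u^{-1}$. Set
\[ y:=u+u^{-1},\qquad v:=y-2,\qquad [r]:=\frac{u^{r/2}-u^{-r/2}}{u^{1/2}-u^{-1/2}}. \]
If $r\equiv r'\pmod 2$, then $[r][r']$ is a monic polynomial in $\Z[y]$ of degree $(r+r')/2-1$. The cross-ratio $f:=\frac{(x_1-x_2)(x_3-x_4)}{(x_3-x_2)(x_1-x_4)}$ is a coordinate on $\M_{0,4}$, and
\begin{equation}\label{eq:f}
f=\frac{[\alpha]\,[\alpha+A+B]}{[\alpha+A]\,[\alpha+B]},\qquad
1-f=\frac{[A]\,[B]}{[\alpha+A]\,[\alpha+B]}=\frac{u^\alpha(1-u^A)(1-u^B)}{(1-u^{\alpha+A})(1-u^{\alpha+B})}.
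\end{equation}
Thus $\im(\mul)=G$ is the monodromy group of $f$, viewed as a rational function of $y$, of degree $g=\alpha+(A+B)/2-1$. It is determined by the next three statements, whose proofs we postpone.

\begin{Proposition}\label{prop:kite}
If $A=B$, then $G=S_g$ for odd $\alpha$ and $G=S_{g/2}\wr S_2$ for even $\alpha$.
\end{Proposition}

\begin{Proposition}\label{prop:primitive}
If $A<B$, then $G$ is primitive.
\end{Proposition}

\begin{Proposition}\label{prop:padic}
If $A<B$, then $G$ contains a transposition.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:surj}]
If $\obs$ is not constant, then $\mul$ is not surjective. Assume that $\obs$ is constant. If $k\neq4$, we apply Theorem \ref{thm:main}, and if $g\leqslant2$, we apply Lemma \ref{lem:orbits}. Otherwise, Lemma \ref{lem:reduction} puts us in the situation above. A primitive group containing a transposition is the full symmetric group. Hence $G=S_g$ unless $A=B$ and $\alpha$ is even.

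In the latter case, put $s:=\alpha/2$ and $r:=s+A$. Then \eqref{eq:relation} reads $2s\,b_1+2r\,b_3=(r+s)(b_2+b_4)$, which is the relation between $(0,r)$, $(-1,0)$, $(0,-s)$ and $(1,0)$. Condition \eqref{eq:coprime} amounts to $\gcd(2s,r+s)=1$, which holds if and only if these four points generate $\Z^2$ affinely. Since $g=r+s-1\geqslant3$, the polygons so obtained are exactly the odd kites.
\end{proof}

To locate critical points, we will use the functions $D_r:=r\,\frac{u^r+1}{u^r-1}$. They satisfy
\begin{equation}\label{eq:D}
2u\frac{d}{du}\log[r]=D_r-D_1,\qquad D_r^2-r^2=\frac{4r^2}{v\,[r]^2}=-2u\frac{dD_r}{du}.
\end{equation}
We also note the expansion $[r]/r=1+\frac{r^2-1}{24}\,v+\cdots$ at $u=1$.

\begin{proof}[Proof of Proposition \ref{prop:kite}]
Put $n:=\alpha+A$, so that $1-f=([A]/[n])^2$ and $\gcd(A,n)=1$. By the last expansion, $y=2$ is not a critical point. At any other critical point where $1-f\neq0,\infty$, the functions $D_A$ and $D_n$ take the same finite value $D$. By \eqref{eq:D}, we have at this point
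\[ 2u\frac{d}{du}(D_A-D_n)=A^2-n^2\neq0,\qquad 1-f=\frac{A^2(D^2-n^2)}{n^2(D^2-A^2)}. \]
The first formula shows that the critical point is simple. By the second, the critical value determines $D$ up to sign. It therefore determines $(u^A,u^n)$ up to simultaneous inversion, and hence it determines $y$. So every branch value of $1-f$ other than $0$ and $\infty$ contributes a transposition.

The normal subgroup generated by these transpositions is the product of the symmetric groups of its orbits. These orbits are the sheets of the largest intermediate covering that is unramified outside $0$ and $\infty$. Their number is thus the largest $r$ such that $1-f$ is an $r$-th power in $\C(y)$. The poles of $1-f$ have order at most $2$, so $r\leqslant2$. We have $r=2$ if and only if $[A]/[n]\in\C(y)$, that is, if and only if $\alpha$ is even. The result follows since $G$ is transitive.
\end{proof}

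From now on $A<B$, so that $B\geqslant3$. Denote by $R_r$ the set of $r$-th roots of unity other than $1$.

\begin{proof}[Proof of Proposition \ref{prop:primitive}]
Consider the monic polynomials in $y$
\[ P_0:=[\alpha][\alpha+A+B],\qquad P_\infty:=[\alpha+A][\alpha+B],\qquad P_1:=P_\infty-P_0=[A][B]. \]
For coprime $r$ and $r'$, the polynomials $(u^r-1)/(u-1)$ and $(u^{r'}-1)/(u-1)$ generate the unit ideal of $\Z[u]$. By \eqref{eq:coprime}, $P_0$ and $P_1$ thus have no common root modulo any prime of the ring $\overline\Z$ of algebraic integers.

Suppose that $G$ is imprimitive. By L\"uroth's theorem, $f=F\circ h$ with $d:=\deg F\geqslant2$ and $n:=\deg h\geqslant2$. We may assume that $h=P/Q$, where $P$ and $Q$ are monic and coprime and $\deg Q<\deg P=n$. Then $F(\infty)=1$. So $P_0$ and $P_\infty$ are products of $d$ factors of the form $P-zQ$ with $z\in\C$, and
\[ P_1=Q^rS,\qquad \alpha=r\,(n-\deg Q), \]
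where $r\geqslant1$ and $S$ is a product of $d-r$ such factors. Adding a constant to $h$, we may assume that $P$ divides $P_0$. The polynomials $P$, $Q$ and $P-zQ$ are monic and their roots lie in $\overline\Z$. So their coefficients and the constants $z$ lie in $\overline\Z$. A common root of $Q$ and $S$ modulo a prime would be a root of $P$, and hence of both $P_0$ and $P_1$. Thus $Q$ and $S$ have no common root modulo any prime.

\medskip
\noindent\emph{The polynomial $Q$.} In the variable $u$, the roots of $P_1$ form the set $R_A\cup R_B$. Two roots of unity whose ratio has prime power order are congruent modulo some prime. Any two elements of $R_A$ are linked by a chain of such congruences inside $R_A$. To see this, remove primary components one at a time until the order is a prime power, and note that two elements $\zeta,\zeta'$ of coprime prime power orders are both linked to $\zeta\zeta'$. The same holds for $R_B$. Consequently, on each of $R_A$ and $R_B$, the polynomial $Q$ vanishes either everywhere or nowhere.

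Suppose that $Q$ vanishes on $R_B$. A primitive $B$-th root of unity gives a simple root of $P_1$, so $r=1$. Moreover $2\deg S\leqslant A-1<B-1\leqslant2\deg Q<2n$, which contradicts $\deg S=(d-1)n$. So $S$ vanishes on $R_B$, and there are two possibilities:
\begin{itemize}
\item[--] $Q=1$;
\item[--] $A\geqslant3$, the integers $A$ and $B$ are coprime and odd, $r=1$, $Q=[A]$ and $S=[B]$.
\end{itemize}

\noindent\emph{Case 1: $n-\deg Q\geqslant2$.} Then $\alpha\geqslant2$, so the roots of $P_0$ add up to $-2$. The sum of the roots of $P-zQ$ does not depend on $z$, so it equals $-2/d$. As it is an algebraic integer, we get $d=2$. Since $S\neq1$, we have $r=1$ and $S=P-zQ$, and the roots of $S$ add up to $-1$. If $Q=1$, then $S=[A][B]$ and this forces $A=1$. For both possibilities, we conclude that $Q=[A]$, $S=[B]$ and $\alpha=(B-A)/2$. Therefore
\[ P_\infty=[B-\alpha][B+\alpha]=S^2-[\alpha]^2. \]
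Now $P_\infty$ is a quadratic form in $Q$ and $S$, and hence so is $[\alpha]^2$. As the degree of $[\alpha]^2$ is $\alpha-1<n$, we must have $[\alpha]^2=Q^2$. Then $A=\alpha\geqslant2$, which contradicts \eqref{eq:coprime}.

\medskip
\noindent\emph{Case 2: $n-\deg Q=1$.} Then $Q\neq1$, so the second possibility holds, with $\alpha=1$, $2n=A+1$ and $B-1=2n(d-1)$. At a root of $Q$, we have $P_0=P^d$ and $S=P^{d-1}$. Choose $j$ with $Bj\equiv1\pmod A$, and evaluate $|P_0|^{d-1}=|S|^d$ at $u=\exp(2\pi\ii j/A)$. We obtain
\[ \Big|\sin\frac{\pi(j+1)}{A}\Big|^{d-1}\cdot\Big|\sin\frac{\pi j}{A}\Big|=\Big(\sin\frac{\pi}{A}\Big)^d. \]
Each of the $d$ factors on the left is non-zero, and hence at least $\sin(\pi/A)$. So both $j$ and $j+1$ are congruent to $\pm1$ modulo $A$. This gives $A=3$ and $B\equiv j\equiv1\pmod3$. Then $n=2$ and $B\equiv1\pmod4$, so that $B\geqslant13$.

Put $w:=Q=y+1$. Since $P(-1)=P_0(-1)/S(-1)=\pm1$, we have $h=w\pm1/w$ up to an additive constant. The set of roots of $S$ is a union of fibers of $h$, so it is stable under $w\mapsto\pm1/w$. All these roots satisfy $|w|<3$, and hence also $|w|>1/3$. But the root $y=2\cos\big(\frac{2\pi}{3}-\frac{2\pi}{3B}\big)$ has $|w|\leqslant\frac{4\pi}{3B}\leqslant\frac{4\pi}{39}<\frac13$. This is a contradiction.
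\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:padic}]
The three integers in \eqref{eq:coprime} are greater than $1$, and at least one of them is prime to $6$. By \eqref{eq:f}, one of the functions $f$, $1/f$ and $1-f$ can therefore be written as
\[ \varphi=\frac{[m][m']}{[n][n']}, \]
where $m$ and $m'$ are odd and $m$ is divisible by a prime $p\geqslant5$. The integer $m^2+m'^2-n^2-n'^2$ equals $2AB$, $-2AB$ or $-2\alpha(\alpha+A+B)$ respectively. By \eqref{eq:coprime}, the numbers $n$, $n'$ and
\[ \kappa:=(m^2+m'^2-n^2-n'^2)/24 \]
are $p$-adic units. Put $\epsilon:=2$ if $p\mid m'$ and $\epsilon:=1$ otherwise.

We will find a critical value of $\psi:=\frac{nn'}{mm'}\,\varphi$ whose fiber in the $y$-line contains one double point and no other multiple point. This is an algebraic statement, so we may work over $\overline\Q_p$. Below, $|\cdot|$ is the $p$-adic absolute value, $\equiv$ denotes equality in the residue field, and $O(x)$ denotes an element of absolute value at most $|x|$. Let $K$ be the maximal tamely ramified extension of $\Q_p$. Its absolute Galois group is a pro-$p$ group and acts trivially on the residue field.

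\medskip
\noindent\emph{Step 1: choice of the critical value.} For odd $r$, we have the classical expansion
\[ \frac{[r]}{r}=\sum_{j\geqslant0}\binom{(r-1)/2+j}{2j}\frac{v^j}{2j+1}. \]
Let $q:=(p-1)/2\geqslant2$, choose $\delta\in K$ with $\delta^{q-1}=p$, and substitute $v=\delta T$. If $p^i$ divides $2j+1$, then $j\geqslant iq$. It follows that $|\delta^j/(2j+1)|<|\delta|$ for all $j\geqslant2$ other than $q$, whereas $\delta^q/p=\delta$. For $j=q$, the binomial coefficient is $1$ modulo $p$ if $p\mid r$, and $0$ modulo $p$ otherwise. Since $[n][n']/nn'\in1+v\,\Z_p[v]$, we find that
\[ \frac{\psi-1}{\delta}\quad\text{reduces to}\quad\kappa T+\epsilon T^q\qquad\text{on the disc }|T|\leqslant1. \]
The reduction has $q-1$ simple critical points $T$. The corresponding critical values $\kappa(1-1/q)T$ are non-zero and pairwise distinct. By Hensel's lemma, $\psi$ has exactly $q-1$ critical points in the disc $|v|\leqslant|\delta|$. They are simple, they lie in $K$, and their values are pairwise distinct. Let $\lambda_0\in K$ be one of these values, so that $|\lambda_0-1|=|\delta|$.

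It remains to show that every multiple root $u$ of $\psi=\lambda_0$ satisfies $|v|\leqslant|\delta|$. We may assume that $u\neq1$. We have $|\varphi(u)|=|mm'|<1$. In particular $u\neq0,\infty$, and \eqref{eq:D} gives
\begin{equation}\label{eq:crit}
D_m+D_{m'}=D_n+D_{n'}.
\end{equation}
If $|u|<1$, then $f(u)\equiv1$, so $\varphi=1-f$ and $p\nmid\alpha$. But then the logarithmic derivative $u\varphi'/\varphi\equiv\alpha$ does not vanish. The case $|u|>1$ is symmetric. Hence $|u|=1$.

\medskip
\noindent\emph{Step 2: the case $u\equiv1$.} Put $C_r:=D_r/D_1$. By \eqref{eq:D},
\begin{equation}\label{eq:C}
\big(r/[r]\big)^2=C_r^2\,(1+v/4)-r^2v/4.
\end{equation}
We claim that $C_r=1+O(v)$ for $r=m,m',n,n'$. If $p\nmid r$, this follows from \eqref{eq:C}, because $C_r\equiv1$ and $[r]^2=r^2+O(v)$. By \eqref{eq:crit} we then have $C_m+C_{m'}=2+O(v)$, which proves the claim if $p\nmid m'$.

Suppose that $p\mid m'$. Since $|C_r|=|r/[r]|$ and $\lambda_0$ is a unit, the product $C_mC_{m'}$ is a unit. As the sum is integral, both factors are units. So $|u^m-1|=|m|\,|u-1|<|p|$. Hence $u^m=\exp(m\ell)$, where $\ell:=\log u$ satisfies $|\ell|^2=|u-1|^2=|v|$. This gives
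\[ D_m=m\coth(m\ell/2)=\tfrac{2}{\ell}\,\big(1+O(v)\big), \]
and the same holds for $m'$. Thus $C_m/C_{m'}=1+O(v)$, and the claim follows.

Now \eqref{eq:C} becomes $(r/[r])^2=1+2(C_r-1)-(r^2-1)v/4+O(v^2)$. When we combine the four expressions, the terms $C_r-1$ cancel by \eqref{eq:crit}. We get $\lambda_0^{-2}=1-6\kappa v+O(v^2)$, and hence $|v|=|\delta|$ as required.

\medskip
\noindent\emph{Step 3: the case $u\not\equiv1$ does not occur.} Since $|\varphi(u)|<1$, we have $u^m\equiv1$ or $u^{m'}\equiv1$. By \eqref{eq:coprime}, both $u^n-1$ and $u^{n'}-1$ are then units. Put
\[ E:=(u^m-1)/m,\qquad E':=(u^{m'}-1)/m'. \]
The product $EE'$ is a unit because $\lambda_0$ is. As $D_m=m+2/E$ and $D_{m'}=m'+2/E'$, equation \eqref{eq:crit} shows that $1/E+1/E'$ is integral. So $E$ and $E'$ are units. In particular $|u^m-1|=|m|$, and $\ell:=\frac1m\log(u^m)$ is a unit with $\ell\equiv E$. If $p\mid m'$, we also have $\ell=\frac1{m'}\log(u^{m'})\equiv E'$.

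Choose $\varpi$ with $\varpi^p=p$, and replace $u$ with $u(1+\varpi Z)$, where $|Z|\leqslant1$. This adds to $E$ the polynomial
\[ u^m\sum_{j\geqslant1}\binom{m-1}{j-1}\frac{\varpi^j}{j}\,Z^j, \]
which reduces to $Z^p$. Likewise, the increment of $E'$ reduces to $Z^p$ if $p\mid m'$, and to $0$ otherwise. The remaining factors of $\psi$ reduce to non-zero constants. So $\psi/\lambda_0$ reduces to $(1+Z^p/E)^\epsilon$. It follows that the equation $\psi=\lambda_0$ has exactly $p$ roots, counted with multiplicity, in the disc
\[ \Omega:=\{u'\;:\;|u'/u-1|<|\varpi|\}. \]
We will show that $\Omega$ contains at least $p$ conjugates of $u$ over $K$. They are all multiple roots, since $\lambda_0\in K$, and this is the desired contradiction. We use that $|x^p-1|=|x-1|^p$ if $|x-1|\geqslant|\varpi|$, and that $|x^p-1|<|p|$ otherwise.

Put $w:=\exp(p\ell)$, so that $|w-1|=|p|$. Then $\eta:=u^p/w$ satisfies $\eta^{m/p}=1$, and $|u-\zeta|=|p|^{1/p}$ for every $p$-th root $\zeta$ of $\eta$. Let us check that $u\notin K(\eta)$. If the order of $\eta$ is prime to $p$, we can take $\zeta\in K$, and $|p|^{1/p}$ is not the absolute value of an element of $K=K(\eta)$. Otherwise $\zeta=\zeta_0\zeta_1$, where $\zeta_0\in K$ has order prime to $p$ and $\zeta_1$ has order $p^i$ with $i\geqslant2$. Then
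\[ |u-\zeta_0|=|\zeta_1-1|=|p|^{1/(p^{i-1}(p-1))}. \]
This value is not attained on $K(\eta)$, which has degree $p^{i-2}$ over $K$.

Consequently $u$ has at least $p$ conjugates $\sigma(u)$ over $K(\eta)$. As $\sigma$ acts trivially on the residue field, we have $|\sigma(w)-w|<|p|$. So $|(\sigma(u)/u)^p-1|<|p|$, which means that $\sigma(u)\in\Omega$.
\end{proof}

\begin{Remark}\label{rem:left}
When $k=4$ and $\obs$ is not constant, different fibers of $\obs$ can be tied together. Take the kite $\Delta=\conv\{(-1,0),(1,0),(0,q)\}$ with $q\geqslant3$. Up to translation, a general curve is parametrised by $t\mapsto\big((t-a_1)(t-a_2)/t,\ t^q\big)$. Its nodes are the pairs $\{\zeta\sqrt{a_1a_2},\ \zeta^{-1}\sqrt{a_1a_2}\}$ with $\zeta^{2q}=1$ and $\zeta\neq\pm1$. So $\im(\mul)$ has order $2$, whereas $\Aut(\obs)$ has order $2^{\lfloor(q-1)/2\rfloor}$. This example also shows that \cite[Theorem 3]{La}, which we have not used, does not hold as stated for an edge of integer length $2$.
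\end{Remark}

\end{document}
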